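\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title{Boundary blow-up solutions in the unit ball:\\ a short proof of asymptotic uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Costin and Dupaigne: for any Keller--Osserman nonlinearity $f$, monotone or not, two boundary blow-up solutions of $\Delta u=f(u)$ in a ball differ by $O(\int_u^{\infty}dt/F)$, where $F'=f$. The proof traps both solutions between two barriers whose squared slopes differ by a constant. The original theorem also asserts that $F(u_1)-F(u_2)$ is bounded. We show that this assertion is false in general, in every dimension, and we prove it under a sharp condition on $F$.
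\end{abstract}

\section{Introduction}
Throughout, $B$ is the unit ball of $\R^N$, $N\ge1$, and $f\in C^1(\R)$. We are concerned with boundary blow-up (or large) solutions, that is, functions $u\in C^2(B)$ such that
\begin{equation}\label{main}
\left\{
\begin{aligned}
\Delta u&=f(u)&&\text{in $B$,}\\
u(x)&\to+\infty&&\text{as $|x|\to1$.}
\end{aligned}
\right.
\end{equation}
We make two standing hypotheses. The first is that, for some $a\in\R$,
\begin{equation}\label{pos}
f(a)>0\qquad\text{and}\qquad f\ge0\quad\text{on $(a,\infty)$.}
\end{equation}
The second is the condition of Keller \cite{keller} and Osserman \cite{osserman},
\begin{equation}\label{KO}
\int^{\infty}\frac{dt}{\sqrt{F(t)}}<\infty,\qquad F(t):=\int_a^tf(\tau)\,d\tau.
\end{equation}
Thus $F$ is positive, nondecreasing and unbounded on $(a,\infty)$. Since $f$ may oscillate, \eqref{main} can have infinitely many solutions (see \cite{ddgr}). O.~Costin and L.~Dupaigne discovered that they all agree at the boundary. Our purpose is to give a simple proof of their result.

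\begin{thm}[{\cite[Theorem 1.1]{cd}}]\label{thm main}
Assume \eqref{pos} and \eqref{KO}, and let $u_1,u_2$ solve \eqref{main}. There is a constant $C=C(u_1,u_2,N,F)$ such that, for every $x\in B$,
\begin{equation}\label{estimate}
|u_1(x)-u_2(x)|\le C\int_{m(x)}^{\infty}\frac{dt}{F(t)},\qquad m:=\max\{u_1,u_2,a+1\}.
\end{equation}
In particular, $u_1(x)-u_2(x)\to0$ as $|x|\to1$.
\end{thm}

\begin{rem}
In \cite{cd} the lower limit of integration is $u_2(x)$. That form follows from \eqref{estimate}, because $m\ge u_2$. (If $u_2(x)\le a$, the integral meets the zero of $F$ at $a$ and must be read as $+\infty$.)
\end{rem}

Theorem 1.1 of \cite{cd} ends with one more assertion, namely $F(u_1)-F(u_2)\in L^\infty(B)$. \emph{This assertion is false under \eqref{pos} and \eqref{KO} alone.} To say what is true, set
\[
\Phi(t)=\int_t^\infty\frac{d\tau}{F(\tau)^{3/2}},
\]
and call an interval $[t_1,t_2]\subset(a,\infty)$ \emph{$c$-short} if $\int_{t_1}^{t_2}F^{-1/2}\,dt\le c\,\Phi(t_2)$. The relevant condition is
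\begin{equation}\label{H}
F(t_2)-F(t_1)\ \text{ stays bounded over $1$-short intervals $[t_1,t_2]$ as $t_1\to\infty$.}
\end{equation}

\begin{thm}\label{thm F}
Assume \eqref{pos} and \eqref{KO}.
\begin{enumerate}
\item[(i)] If \eqref{H} holds, then $F(u_1)-F(u_2)\in L^\infty(B)$ for any two solutions of \eqref{main}. Condition \eqref{H} holds whenever $f(t)+\Lambda t$ is nondecreasing for large $t$, for some constant $\Lambda\ge0$.
\item[(ii)] If \eqref{H} fails, then $F(u_1)-F(u_2)$ is unbounded for any two distinct radial solutions of \eqref{main}.
\item[(iii)] For every $N\ge1$ there is $f\in C^\infty(\R)$, satisfying \eqref{pos} and \eqref{KO}, such that \eqref{H} fails and \eqref{main} has two distinct radial solutions.
\end{enumerate}
\end{thm}

\begin{rem}
The last display of \cite[Section 3]{cd} uses that $F(t)-F(t-d)$ is nondecreasing in $t$ for $d>0$. This is true for convex $F$, but not in general. The bound on $F(u_1)-F(u_2)$ is needed in \cite{cd} only for the gradient estimate, where $f(t)+\Lambda t$ is assumed to be increasing. That use is covered by (i).
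\end{rem}

The original proof of Theorem \ref{thm main} has two parts. First, each solution is placed between two radial ones. This relies on the method of sub- and supersolutions, on minimal solutions, on elliptic regularity and on existence results from \cite{ddgr}. Next, the slopes $v,w$ of two radial solutions are viewed as functions of the height, and a long computation shows that $w^2-v^2$ is bounded.\footnote{The early version \cite{cd0} does this in a few lines, but it treats the radius as the same function of the height for both solutions. That argument was replaced in \cite{cd}.}

The simplest proof that we know of is due to Costin, Dupaigne and O.~Goubet \cite[Section 2]{cdg}. It is written for nondecreasing $f$, although its core does not need this. It quotes the first part from \cite{cd}. It replaces the second by an ordering of the slopes, an integral inequality, an absorption argument and Gronwall's lemma. For monotone $f$, see also \cite{rw} on radial solutions, and \cite{kim} for recent results in other domains.

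We dispense with both parts. Rather than prove that $w^2-v^2$ is bounded, we make it constant by definition. One shooting argument produces an upper barrier, with slope $v$. The lower barrier is then given by a formula: its slope is $w=\sqrt{v^2+K}$. That it is a subsolution comes down to a pointwise inequality. Apart from elementary ODE theory, the only tool is the strong maximum principle.

Several ingredients are borrowed. The use of the height as independent variable and the closing inequality \eqref{last} come from \cite{cd}. Identity \eqref{flux}, and the quantity $D$ of Section \ref{sec F}, appear in \cite{cdg}. Lemma \ref{lem sweep} is a form of the classical sweeping principle of Serrin and McNabb (see \cite{mcnabb,sattinger}). In dimension one, adding a constant to $v^2$ gives another exact solution, and C.~Bandle and M.~Marcus \cite{bm} observed that the two solutions agree at the boundary. What we add is that the same operation gives a barrier in every dimension.

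\medskip
\noindent{\bf Outline of the paper}
\begin{enumerate}
\item Section \ref{sec profiles} contains two elementary lemmas, on sweeping and on shooting.
\item Section \ref{sec proof} proves Theorem \ref{thm main}.
\item Sections \ref{sec F} and \ref{sec example} prove Theorem \ref{thm F}. They play no role in the proof of Theorem \ref{thm main}.
\end{enumerate}

\noindent{\bf Notation}

\noindent We write $n=N-1$. The letters $c,C$ stand for positive constants that may change from line to line. A solution of \eqref{main} is regarded as a continuous map from $\overline B$ to $\R\cup\{+\infty\}$.

\section{Radial profiles}\label{sec profiles}
We describe an increasing radial function by its inverse. A \emph{profile} on $[T,\infty)$ is a bounded function $s\in C^2([T,\infty))$ with $s>0$ and $s'>0$. Its limit is denoted by $s(\infty)$, and its \emph{slope} is $w=1/s'$. Put
\[
Ls=ww'+\frac ns\,w.
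\]
By the chain rule, the function $W(x)=s^{-1}(|x|)$ satisfies $\Delta W=(Ls)(W)$ in the annulus $s(T)<|x|<s(\infty)$. We also have
\begin{equation}\label{flux}
(p^2)'=2s^{2n}Ls,\qquad\text{where $p=s^nw$.}
\end{equation}
Integrating \eqref{flux}, we see that
\begin{equation}\label{slope}
w^2\sim2F\ \text{ as $t\to\infty$,}\qquad\text{if $s(\infty)=1$ and $Ls=f$ for large $t$.}
\end{equation}
A family of profiles $(s_\lambda)$, indexed by an interval $J$, is \emph{continuous} if $(\lambda,t)\mapsto s_\lambda(t)$ is continuous on $J\times[T,\infty]$.

\begin{lem}\label{lem sweep}
Let $u$ solve \eqref{main} and let $\Omega=\{x\in B: u(x)>T\}$. Let $(s_\lambda)$ be a continuous family of profiles on $[T,\infty)$ with $Ls_\lambda\le f$. Suppose that the inequality
\[
s_\lambda(u(x))<|x|
\]
holds on $\partial\Omega$ for every $\lambda$, and on $\overline\Omega$ for one $\lambda$. Then it holds on $\overline\Omega$ for every $\lambda$. The same is true for $Ls_\lambda\ge f$ and the inequality $s_\lambda(u(x))>|x|$.
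\end{lem}

\begin{proof}
The maximum of $s_\lambda(u(x))-|x|$ over $\overline\Omega$ is continuous in $\lambda$. If the conclusion fails, this maximum is $0$ for some $\lambda$, and it is attained on a nonempty compact set $Z\subset\Omega$. Near a point of $Z$, the function $W(x)=s_\lambda^{-1}(|x|)$ is defined and
\[
W-u\ge0,\qquad\Delta(W-u)\le f(W)-f(u)\le C(W-u).
\]
Since $W-u$ vanishes at that point, it vanishes nearby, by the strong maximum principle \cite[Theorem 3.5]{gt}. So $Z$ is also open in $\R^N$, which is absurd. For the second statement, use the minimum and $u-W$.
\end{proof}

\begin{lem}\label{lem shoot}
Let $g\ge0$ be continuous on $[T,\infty)$, with $g=0$ on $[T,T+1]$ and $g=f$ on $[T+2,\infty)$. There is a continuous family of profiles $(r_\alpha)_{\alpha\ge\alpha_*}$ such that $Lr_\alpha=g$, $r_\alpha(T)=1/2$ and
\[
r_{\alpha_*}(\infty)=1,\qquad r_\alpha(\infty)<1\ \text{ for $\alpha>\alpha_*$,}\qquad\lim_{\alpha\to\infty}r_\alpha(\infty)=1/2.
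\]
\end{lem}

\begin{proof}
Write $\hat r=\min\{r,1\}$ and $G(t)=\int_T^tg$. For $\alpha>0$, let $(r_\alpha,p_\alpha)$ solve
\[
r'=\hat r^{\,n}/p,\qquad p'=\hat r^{\,2n}g/p,\qquad r(T)=1/2,\qquad p(T)=\alpha.
\]
Both components are nondecreasing, so $1/2\le\hat r\le1$ and
\[
\alpha^2+4^{-n}G\le p^2\le\alpha^2+2G,\qquad0<r'\le(\alpha^2+4^{-n}G)^{-1/2}.
\]
Hence the solution is global. The last bound is integrable by \eqref{KO}. By continuous dependence and dominated convergence, $r_\alpha(t)$ is continuous on $(0,\infty)\times[T,\infty]$, and $r_\alpha(\infty)\to1/2$ as $\alpha\to\infty$. On the other hand, $p=\alpha$ on $[T,T+1]$, so $r_\alpha(\infty)\ge2^{-n}/\alpha\to\infty$ as $\alpha\to0$.

Let $\alpha_*$ be the largest root of $r_\alpha(\infty)=1$. For $\alpha\ge\alpha_*$ we have $\hat r_\alpha=r_\alpha$, so $r_\alpha$ is a profile, and $Lr_\alpha=g$ by \eqref{flux}.
\end{proof}

\section{Asymptotics of solutions}\label{sec proof}
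\begin{proof}[Proof of Theorem \ref{thm main}]
In Steps 1 and 2, $u$ is either one of $u_1,u_2$.

\medskip
\noindent{\bf Step 1: the upper barrier.}
Fix $T>a$ larger than $u_1$ and $u_2$ on $\{|x|\le1/2\}$, and take $g\le f$ as in Lemma \ref{lem shoot}. We apply Lemma \ref{lem sweep} to $(r_\alpha)_{\alpha>\alpha_*}$ in $\Omega=\{u>T\}$. Note that $\min_{\overline\Omega}|x|>1/2$. The inequality $r_\alpha(u(x))<|x|$ holds where $u=T$, because $r_\alpha(T)=1/2$. It holds on $\partial B$, because $r_\alpha(\infty)<1$. For large $\alpha$ it holds on all of $\overline\Omega$, because $r_\alpha(\infty)\to1/2$. So it holds on $\overline\Omega$ for all $\alpha>\alpha_*$. Letting $\alpha\to\alpha_*$ and writing $r=r_{\alpha_*}$, we get
\begin{equation}\label{upper}
r(u(x))\le|x|\qquad\text{whenever $u(x)>T$.}
\end{equation}

\medskip
\noindent{\bf Step 2: the lower barrier.}
Let $v=1/r'$ and $\delta=1/100$. By \eqref{slope}, there is $T_1\ge T+2$ such that
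\[
F\le v^2\le3F\qquad\text{and}\qquad 1-r(t)=\int_t^\infty\frac{d\tau}v\le\delta\qquad\text{on $[T_1,\infty)$.}
\]
For $K>0$ and $0\le\eps\le1$, define a continuous family of profiles on $[T_1,\infty)$ by
\[
w_\eps=\sqrt{v^2+K+\eps F},\qquad s_\eps(t)=1+\delta\eps-\int_t^\infty\frac{d\tau}{w_\eps}.
\]
Clearly $1/2\le r<s_0\le s_\eps\le2$. Since $s_0(T_1)\to1$ as $K\to\infty$, we may fix $K$ so that $s_0(T_1)>|x|$ on the compact set $E=\{\min(u_1,u_2)\le T_1\}\subset B$.

We claim that $Ls_\eps\ge f$. The function $\eta=\eps+K/F$ is nonincreasing, and $w_\eps^2-v^2=\eta F$. Using $1/v-1/w_\eps\le(w_\eps^2-v^2)/(2v^3)$, we find
\begin{equation}\label{gap}
s_\eps(t)-r(t)\le\delta\eps+\int_t^\infty\frac{\eta F}{2v^3}\,d\tau\le\delta\eps+\frac{\eta(t)}2\int_t^\infty\frac{d\tau}v\le2\delta\,\eta(t).
\end{equation}
Therefore
\[
\frac{s_\eps^2}{r^2}-1\le12(s_\eps-r)\le24\,\delta\eta\le\frac\eta3\le\frac{\eta F}{v^2}=\frac{w_\eps^2}{v^2}-1.
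\]
This says that $w_\eps/s_\eps\ge v/r$. Since also $w_\eps w_\eps'=vv'+\eps f/2\ge vv'$, we obtain $Ls_\eps\ge Lr=f$, as claimed.

We now apply Lemma \ref{lem sweep} to $(s_\eps)_{0<\eps\le1}$ in $\Omega=\{u>T_1\}$. The inequality $s_\eps(u(x))>|x|$ holds where $u=T_1$, by the choice of $K$. It holds on $\partial B$, because $s_\eps(\infty)>1$. For $\eps=1$ it holds on all of $\overline\Omega$, because $s_1>r+\delta\ge1$. So it holds on $\overline\Omega$ for all $\eps\in(0,1]$. Letting $\eps\to0$, we get
\begin{equation}\label{lower}
|x|\le s_0(u(x))\qquad\text{whenever $u(x)>T_1$.}
\end{equation}

\medskip
\noindent{\bf Step 3: conclusion.}
The first inequality in \eqref{gap}, with $\eps=0$, gives
\begin{equation}\label{width}
s_0-r\le\tfrac K2\,\Phi\qquad\text{on $[T_1,\infty)$.}
\end{equation}
Let $x\in B\setminus E$, and let $t_1\le t_2$ be the two numbers $u_1(x),u_2(x)$. By \eqref{upper} and \eqref{lower}, $r(t_2)\le|x|\le s_0(t_1)$. Since $w_0^2\le3F+K\le CF$, it follows that
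\begin{equation}\label{short}
\int_{t_1}^{t_2}\frac{dt}{\sqrt F}\le C\big(s_0(t_2)-s_0(t_1)\big)\le C\big(s_0(t_2)-r(t_2)\big)\le C\,\Phi(t_2).
\end{equation}
As $F$ is nondecreasing,
\begin{equation}\label{last}
t_2-t_1\le\sqrt{F(t_2)}\int_{t_1}^{t_2}\frac{dt}{\sqrt F}\le C\sqrt{F(t_2)}\,\Phi(t_2)\le C\int_{t_2}^\infty\frac{dt}F.
\end{equation}
This is \eqref{estimate} outside $E$. On $E$, both $|u_1-u_2|$ and $m$ are bounded, so \eqref{estimate} holds there with a larger $C$. Finally, $1/F$ is integrable at infinity by \eqref{KO}, so $u_1-u_2\to0$ at $\partial B$.
\end{proof}

\section{The difference $F(u_1)-F(u_2)$}\label{sec F}
Since $\Phi$ is decreasing, a $c$-short interval can be cut into $k$ intervals that are $(c/k)$-short. Hence \eqref{H} is unchanged if ``$1$-short'' is replaced by ``$c$-short'', for any fixed $c>0$.

\begin{proof}[Proof of Theorem \ref{thm F} (i)]
By \eqref{short}, the interval between $u_1(x)$ and $u_2(x)$ is $C$-short for $x$ near $\partial B$. So \eqref{H} implies that $F(u_1)-F(u_2)$ is bounded.

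Suppose now that $f(t)\le f(\tau)+\Lambda(\tau-t)$ for all large $t$ and all $\tau\ge t$. Using $(\tau-t)/\sqrt{F(\tau)}\le\int_t^\tau F^{-1/2}$, we find for large $t$
\[
f(t)\sqrt{F(t)}\,\Phi(t)\le\sqrt{F(t)}\int_t^\infty\frac{f\,d\tau}{F^{3/2}}+\Lambda\int_t^\infty\frac{\tau-t}{F(\tau)}\,d\tau\le2+\frac\Lambda2\left(\int_t^\infty\frac{d\tau}{\sqrt F}\right)^2\le C.
\]
If $[t_1,t_2]$ is $1$-short and $t_1$ is large, it follows that
\[
F(t_2)-F(t_1)=\int_{t_1}^{t_2}f\,dt\le\frac C{\Phi(t_2)}\int_{t_1}^{t_2}\frac{dt}{\sqrt F}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm F} (ii)]
Let $u_i=U_i(|x|)$, $i=1,2$, be distinct radial solutions. Near $\rho=1$ we have $(\rho^nU_i')'\ge0$ and $U_i\to\infty$, so $U_i'>0$ there. For large $t$, the inverse $\rho_i(t)$ of $U_i$ is thus a profile with $L\rho_i=f$ and $\rho_i(\infty)=1$. Let $p_i=\rho_i^n/\rho_i'$. By \eqref{slope}, $p_i^2\sim2F$.

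\medskip
\noindent{\bf Step 1: a lower bound for $|\rho_2-\rho_1|$.}
Set
\[
D=p_2^2-p_1^2,\qquad z=\int_{\rho_1}^{\rho_2}\rho^{-n}\,d\rho.
\]
Then $z$ is comparable to $\rho_2-\rho_1$, and $z'=1/p_2-1/p_1$. Together with \eqref{flux}, this gives, for large $t$,
\begin{equation}\label{system}
z(t)=\int_t^\infty\frac{D\,d\tau}{p_1p_2(p_1+p_2)},\qquad|D'|\le Cf|z|.
\end{equation}
By \eqref{upper} and \eqref{lower}, both $\rho_i$ lie between $r$ and $s_0$. So $|z|\le C\Phi$, by \eqref{width}. Moreover, $\int_t^\infty f\Phi\le\int_t^\infty F^{-1/2}<\infty$ by Fubini's theorem. Hence $D$ has a finite limit $\ell$ at infinity.

If $\ell=0$, then \eqref{system} yields
\[
\sup_{[t,\infty)}|D|\le C\sup_{[t,\infty)}|D|\int_t^\infty f\Phi\,d\tau,
\]
so that $D=z=0$ for large $t$. Then $U_1=U_2$ near $\rho=1$, and hence everywhere by ODE uniqueness. This is excluded. Exchanging the indices if necessary, we may assume $\ell>0$. By \eqref{system}, $\rho_2-\rho_1\ge c\,\Phi$ for large $t$.

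\medskip
\noindent{\bf Step 2: conclusion.}
Since $\rho_2'\le F^{-1/2}$ for large $t$, every $c$-short interval $[t_1,t_2]$ with $t_1$ large satisfies
\[
\rho_2(t_2)-\rho_2(t_1)\le c\,\Phi(t_2)\le\rho_2(t_2)-\rho_1(t_2).
\]
Thus $\rho_1(t_2)\le\rho_2(t_1)$. On the sphere $|x|=\rho_2(t_1)$ we therefore have $u_2=t_1$ and $u_1\ge t_2$, whence
\[
F(t_2)-F(t_1)\le\sup_B|F(u_1)-F(u_2)|.
\]
If the right-hand side is finite, \eqref{H} holds.
\end{proof}

\section{An example: $t^3$ with thin spikes}\label{sec example}
\begin{proof}[Proof of Theorem \ref{thm F} (iii)]
Take $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$. Let $f_0\ge0$ be smooth on $[0,\infty)$, with $f_0=0$ on $[0,1]$ and
\[
f_0(t)=t^3+\sum_{k\ge3}k^5\beta\big(k^4(t-k)\big)\qquad\text{for $t\ge2$.}
\]
The $k$-th spike is supported in $[k,k+k^{-4}]$ and has integral $k$.

\medskip
\noindent{\bf Step 1: a first solution.}
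The radial solution $V$ of $\Delta V=f_0(V)$ with $V(0)=2$ is increasing in $|x|$ and satisfies $\Delta V\ge V^3$. This inequality has no positive solution in all of $\R^N$ \cite{keller,osserman}, so $V$ blows up at a finite radius $b$. Define $f=b^2f_0$ on $[0,\infty)$. Then $u_1(x)=V(bx)$ solves \eqref{main}, and $u_1\ge2$.

With $a=2$, condition \eqref{pos} holds. The spikes below $t$ contribute $O(t^2)$ to $F(t)$, so $F(t)\sim b^2t^4/4$ and \eqref{KO} holds too.

\medskip
\noindent{\bf Step 2: a second solution.}
Apply Lemma \ref{lem shoot} with $T=0$ and $g=f$, and let $U=r_{\alpha_*}^{-1}$. Then $U(|x|)$ solves $\Delta u=f(u)$ for $1/2\le|x|<1$ and blows up on $\partial B$. Also, $U(1/2)=0$ and $U'(\rho)=\alpha_*\rho^{-n}$ near $\rho=1/2$.

Extend $U$ smoothly to $[0,1)$ so that $U'>0$ on $(0,1)$, $U'=\alpha_*\rho^{-n}$ on both sides of $1/2$, and $U'=2\rho$ near $0$. Define $f$ on $(U(0),0]$ by
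\[
f(U(\rho))=U''(\rho)+\frac n\rho\,U'(\rho),\qquad0<\rho\le1/2.
\]
This function vanishes near $0$ and equals $2N$ near $U(0)$. Setting $f=2N$ on $(-\infty,U(0)]$, we obtain $f\in C^\infty(\R)$. Now $u_2(x)=U(|x|)$ solves \eqref{main}, and $u_2(0)<0<u_1(0)$.

\medskip
\noindent{\bf Step 3: failure of \eqref{H}.}
The integral of $F^{-1/2}$ over $[k,k+k^{-4}]$ is $O(k^{-6})$, while $\Phi(k+k^{-4})\ge ck^{-5}$. So this interval is $1$-short for large $k$. Yet $F(k+k^{-4})-F(k)\ge b^2k\to\infty$.
\end{proof}

\end{document}
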